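\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage[reqno, namelimits, sumlimits]{amsmath}
\usepackage{amssymb, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Time decay of high azimuthal modes for the Stokes equations with drift, and Type I blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the azimuthal modes of order at least $N$ decay like $t^{-cN}$ for Stokes systems with a scale invariant drift of arbitrary size, once $N$ exceeds an explicit threshold. As a consequence, a Type I ancient solution to the Navier-Stokes equations is determined by its low modes about a single axis. If $|w|\le c_d/(|x|+\sqrt{-t})$ and the origin is singular, then the modes $1\le |m|<17+15c_d$ have critical size about every axis and at every small scale. In particular, Type I blowup is excluded, with no continuous symmetry, for flows invariant under a rotation of order $N\ge 17+15c_d$.
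\end{abstract}

\section{Introduction}

This note is about the linear system
\begin{equation}\label{system}
\partial_tv-\Delta v+\nabla q=-P\,{\rm div}\,(v\otimes u+b\otimes v+F),\qquad {\rm div}\,v=0
\end{equation}
in $Q_+=\mathbb R^3\times]0,\infty[$, with
\begin{equation}\label{data}
v(\cdot,0)=0.
\end{equation}
Here $u$ and $b$ are bounded vector fields, $F\in C_0^\infty(Q_+)$ is a tensor field, $(v\otimes u)_{ij}=v_iu_j$, and $({\rm div}\,G)_i=G_{ij,j}$.

The operator $P$ removes the low azimuthal modes. To define it, let $r=\sqrt{x_1^2+x_2^2}$ and let $O_\theta$ be the rotation by the angle $\theta$ about the $x_3$-axis. For a scalar, vector, or tensor field $f$, let $T_\theta f(x)$ be
$$f(O_{-\theta}x),\qquad O_\theta f(O_{-\theta}x),\qquad O_\theta f(O_{-\theta}x)O_{-\theta},$$
respectively. Given an integer $N\ge2$, we put
$$f_m=\frac1{2\pi}\int\limits_0^{2\pi}e^{-im\theta}T_\theta f\,d\theta,\qquad Pf=f-\sum_{|m|<N}f_m .$$
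Thus $f_0$ is the axially symmetric part of $f$. We call $f$ $N$-fold symmetric if $T_{2\pi/N}f=f$. In that case $f_m=0$ for $1\le|m|<N$.

Solvability is standard and is recalled in Appendix I.

\begin{pro}\label{solv}
Problem (\ref{system}), (\ref{data}) has a unique solution such that $v$, $\nabla v$, and $q$ belong to $L_2(\mathbb R^3\times]0,T[)$ for all $T>0$. It satisfies $v\in C([0,\infty[;L_2)$ and $v=Pv$.
\end{pro}

We impose the scale invariant bound
\begin{equation}\label{drift}
|u(x,t)|,\ |b(x,t)|\le\frac\alpha r+\frac\beta{\sqrt{|t|}}.
\end{equation}
The constants $\alpha,\beta\ge0$ are arbitrary, and $N$ is chosen so that
\begin{equation}\label{threshold}
N\ge17+15\alpha+104\beta^2.
\end{equation}

\begin{theorem}\label{decay}
Assume (\ref{drift}) and (\ref{threshold}), and let $\gamma=(N-1-104\beta^2)/16$, so that $\gamma\ge1$. Then, for $t\ge1$,
$$\|v(\cdot,t)\|_2\le c\,t^{-\gamma},\qquad \|v(\cdot,t)\|_1\le c\,t^{\frac34-\gamma},$$
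where $c$ depends only on $N$, $\beta$, and $F$.
\end{theorem}

If $b=0$, $u$ is divergence free and axially symmetric, and $F=PF$, then $P$ can be omitted. Up to the sign of the drift, (\ref{system}) is then the system of Schonbek and Seregin \cite{SchSer}. They assumed $|u|\le c_d/(|x|+\sqrt t)$, with no symmetry, and proved that $\|v(\cdot,t)\|_2$ decays faster than any negative power of $\ln t$. The faster decay needed for their Liouville argument was obtained only for small $c_d$.

The linear growth of $\gamma$ in $N$ is the right order. Indeed, take $u=b=0$ and $-{\rm div}\,F={\rm rot}\,(e_3{\rm Re}\,(\partial_1+i\partial_2)^N\phi)$, where $\phi\ge0$ is nonzero and radial in $x$. Then $\|v(\cdot,t)\|_2$ is comparable to $t^{-N/2-5/4}$ for large $t$.

The interest in such estimates comes from the Navier-Stokes system
\begin{equation}\label{NS}
\partial_tw+w\cdot\nabla w-\Delta w=-\nabla\pi,\qquad{\rm div}\,w=0.
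\end{equation}
Let $B(R)$ be the ball of radius $R$ centered at the origin, $Q(R)=B(R)\times]-R^2,0[$, and $Q=Q(1)$. Let $w,\pi$ be a suitable weak solution in $Q$. The origin is regular if $w$ is bounded in some $Q(R)$, and singular otherwise. The question behind \cite{SchSer} is whether it can be singular under the Type I condition
\begin{equation}\label{typeIa}
|w(x,t)|\le\frac{c_d}{|x|+\sqrt{-t}}.
\end{equation}
We also consider the weaker condition
\begin{equation}\label{typeIb}
|w(x,t)|\le\frac{c_d}{\sqrt{-t}}.
\end{equation}

The answer is no for small $c_d$. It is also no, for any $c_d$, if $w$ is axially symmetric, see \cite{CSTY,KNSS,SerSve}. Leray's self-similar singularities were ruled out in \cite{NRS,Tsai}. Discretely self-similar ones were ruled out in \cite{ChaeWolf} for scaling factors close to one. Rotated self-similar ones, the subject of a conjecture attributed to Perelman, were ruled out in \cite{PV} for very small and very large angular speeds. In the other direction, Lei and Ren \cite{LeiRen} report an announcement by Alp\"oge and Buckmaster of an unforced, discretely self-similar Type I blowup. If it is confirmed, every criterion for large $c_d$ must use some further structure. We do not use that announcement.

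Rescaling at a Type I singularity leads to ancient solutions. By a mild ancient solution we mean a solution $u$ to (\ref{NS}) in $Q_-=\mathbb R^3\times]-\infty,0[$ that is bounded in $\mathbb R^3\times]-\infty,-\delta[$ for each $\delta>0$ and whose pressure is $\mathcal R_i\mathcal R_j(u_iu_j)\in BMO$. Here $\mathcal R_i$ are the Riesz transforms. All derivatives of such a solution are bounded in the same sets, see \cite{KNSS}.

\begin{theorem}\label{determine}
Let $u$ and $b$ be mild ancient solutions satisfying (\ref{drift}), and let (\ref{threshold}) hold. If $u_m=b_m$ for all $|m|<N$, then $u=b$.
\end{theorem}

No symmetry is assumed in Theorem \ref{determine}, and the axis is arbitrary. The next statement gives the resulting Liouville theorem, and a second version with a threshold of square root size.

\begin{theorem}\label{liouville}
Let $u$ be a mild ancient solution with $u_m=0$ for $1\le|m|<N$.

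(i) If $|u|\le\alpha/r+\beta/\sqrt{-t}$ and (\ref{threshold}) holds, then $u$ is axially symmetric. If also $\beta=0$, then $u=0$.

(ii) If $|u|\le M/r$, $|\nabla u_0|\le M/r^2$, and $N\ge17+7\sqrt M$, then $u=0$.
\end{theorem}

In particular, for $N$-fold symmetric mild solutions obeying (\ref{typeIa}) with $N\ge17+15c_d$, Perelman's conjecture holds for every angular speed, and discretely self-similar blowup is impossible for every scaling factor.

Our last result applies to any Type I singularity. For a unit vector $e$, let $L_ew$ be the sum of the modes $1\le|m|<N$ of $w$ about the axis $\mathbb Re$.

\begin{theorem}\label{regularity}
Let $w,\pi$ be a suitable weak solution in $Q$. Assume either (\ref{typeIa}) and $N\ge17+15c_d$, or (\ref{typeIb}) and $N\ge17+104c_d^2$. If the origin is singular, then
\begin{equation}\label{lower}
\liminf_{R\to0}\ \inf_{|e|=1}\ \frac1{R^2}\int\limits_{Q(R)}|L_ew|^3dxdt>0.
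\end{equation}
In particular, the origin is regular if $w$ is $N$-fold symmetric.
\end{theorem}

So a Type I singularity cannot consist, even along one sequence of scales, of an axially symmetric flow and waves of azimuthal order at least $N$. This restricts any unforced Type I version of the construction with an axially symmetric background and rapid oscillations, which gives Type II blowup with a smooth force, see \cite{LeiRen}. A different restriction on that construction, for solutions that are exactly axially symmetric in a shrinking core, is proved in \cite{CIV}.

These results fall short of deciding the general Type I problem, and they say nothing about singularities carried by low modes. Also, Theorem \ref{regularity} with some unspecified $N=N(c_d)$ could be deduced from the axially symmetric case by compactness. What we add are the decay estimate, the exact determination in Theorem \ref{determine}, and the explicit thresholds.

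The gain from high azimuthal frequency is not a new idea. It was used for the decay of flows with discrete symmetries by Brandolese \cite{Bra}, and for global solutions with large data by Liu and Zhang \cite{LiuZhang}. Determining modes go back to Foias and Prodi \cite{FP}. The main point here is Lemma \ref{pressure}: on high modes, the pressure can be estimated with power weights of order comparable to $N$, with a constant independent of $N$.

\section{Weighted Estimates}

From now on $n=N-1$ and $\|\cdot\|$ is the norm of $L_2(\mathbb R^3)$. The operator $P$ commutes with $\nabla$, ${\rm div}$, and $\Delta$, and with multiplication by axially symmetric scalar functions. It annihilates constant fields. It is an orthogonal projection in $L_2$ of every circle $\{r={\rm const},\ x_3={\rm const}\}$. Hence $\|\rho Pf\|\le\|\rho f\|$ for each axially symmetric weight $\rho$.

If $v=Pv$ is a vector field, then the functions $v_1\pm iv_2$ and $v_3$ contain only angular frequencies of modulus at least $n$. Parseval's identity on each circle gives
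\begin{equation}\label{hardy}
n\|\rho v/r\|\le\|\rho\nabla v\|.
\end{equation}

For a tensor field $G=PG$ in $L_2$ or in $L_\infty$, put $q[G]=P\mathcal R_i\mathcal R_jG_{ij}$. Then $\Delta q[G]=-{\rm div}\,{\rm div}\,G$. For bounded $G$, the operator $P$ removes the ambiguity of an additive constant.

\begin{lemma}\label{pressure}
Let $\rho$ be a positive, bounded, axially symmetric Lipschitz function with $|\nabla\rho|\le\sigma\rho/r$, where $\sigma\le n/4$. Let $G=PG$. Assume that either $G\in L_2$, or $G\in L_\infty$ and $\rho\in L_2$. Then
\begin{equation}\label{pressureest}
\|\rho\,q[G]\|\le2\|\rho G\|.
\end{equation}
\end{lemma}

\textsc{Proof} Assume first that $G\in L_2$ and that $1/\rho$ is bounded. For a scalar function $\chi=P\chi\in C^\infty_0(\mathbb R^3)$, let
$$I=\|\rho^{-1}\nabla^2\chi\|,\qquad J=\|\rho^{-1}\Delta\chi\|.$$
We multiply the identity
$$|\nabla^2\chi|^2-|\Delta\chi|^2=(\chi_{,i}\chi_{,ij}-\chi_{,j}\Delta\chi)_{,j}$$
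by $\rho^{-2}$ and integrate by parts. Inequality (\ref{hardy}), applied to $\nabla\chi$ with the weight $1/\rho$, gives
$$I^2-J^2\le2\sigma\|\rho^{-1}\nabla\chi/r\|(I+J)\le\frac{2\sigma}nI(I+J)\le\frac12I(I+J).$$
Hence $I\le2J$.

Let $q=q[G]$. The set $\Delta C^\infty_0$ is dense in $L_2$, the operator $P$ preserves $C_0^\infty$, and $\rho^2q=P(\rho^2q)\in L_2$. So there are $\chi^k=P\chi^k\in C^\infty_0$ with $\Delta\chi^k\to\rho^2q$ in $L_2$. For them,
$$\int q\Delta\chi^kdx=-\int G:\nabla^2\chi^kdx\le2\|\rho G\|\,\|\rho^{-1}\Delta\chi^k\|.$$
In the limit, $\|\rho q\|^2\le2\|\rho G\|\,\|\rho q\|$, which is (\ref{pressureest}).

If $1/\rho$ is unbounded, we apply this to $\max(\rho,\varepsilon)$ and let $\varepsilon\to0$.

Finally, let $G\in L_\infty$ and $G^k=G\,1_{B(k)}$. Then $G^k=PG^k\in L_2$. After subtracting suitable constants, $\mathcal R_i\mathcal R_jG^k_{ij}$ converges to $\mathcal R_i\mathcal R_jG_{ij}$ in $L_{2,{\rm loc}}$. Hence $q[G^k]\to q[G]$ in $L_{2,{\rm loc}}$, and Fatou's lemma completes the proof. $\Box$

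\medskip

Now let $v=Pv$ solve (\ref{system}) on a time interval whose closure is compact and does not contain $t=0$. That is,
\begin{equation}\label{stokes}
\partial_tv-\Delta v+\nabla q=-{\rm div}\,G,\qquad G=P(v\otimes u+b\otimes v+F),\qquad q=q[G].
\end{equation}
We assume that $n\ge16$ and $2\le\sigma\le n/8$. Two situations will occur.

\medskip
(A) $v$ is the solution of Proposition \ref{solv}, and $\rho=\min\{K,(t+|x|^2)^{\sigma/2}\}$ with a constant $K>0$.

(B) $v$, $u$, and $b$ are bounded together with their derivatives, $F=0$, $t<0$, and $\rho=(-t+|x|^2)^{-\sigma/2}$.
\medskip

In both situations,
\begin{equation}\label{weight}
|\nabla\rho|\le\frac\sigma r\rho,\qquad|\partial_t\rho|\le\frac\sigma{2r^2}\rho.
\end{equation}
We write
$$X=\|\rho\nabla v\|,\qquad Y=\|\rho v/r\|\le X/n,\qquad Z=\|\rho v\|.$$

Equation (\ref{stokes}) can be tested with $\rho^2v$. In case (A), this is because $\partial_tv\in L_2(W^{-1}_2)$ and $\rho$ is bounded and Lipschitz. In case (B), $q$ grows at most logarithmically and $\rho^2\le|x|^{-4}$ for large $|x|$. We obtain
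\begin{align*}
\frac12\frac d{dt}Z^2+X^2={}&\int\rho\,\partial_t\rho\,|v|^2dx-2\int\rho\,\rho_{,j}v_{i,j}v_i\,dx\\
&+\int G:\nabla(\rho^2v)\,dx+2\int q\rho\,v\cdot\nabla\rho\,dx.
\end{align*}
By (\ref{weight}), the first two integrals on the right contribute at most
$$\frac\sigma2Y^2+2\sigma XY\le\Big(\frac1{256}+\frac14\Big)X^2.$$
Lemma \ref{pressure} bounds the last term by $4\sigma\|\rho G\|Y$. Thus
\begin{equation}\label{basic}
\frac12\frac d{dt}Z^2+X^2\le\frac{65}{256}X^2+\int G:\nabla(\rho^2v)\,dx+4\sigma\|\rho G\|Y.
\end{equation}

\begin{lemma}\label{energy}
If (\ref{drift}) holds and $n\ge15\alpha$, then, in both situations,
\begin{equation}\label{gronwall}
\frac d{dt}Z^2\le\frac{13\beta^2}{|t|}Z^2+154\|\rho F\|^2.
\end{equation}
\end{lemma}

\textsc{Proof} The sum of the last two terms in (\ref{basic}) does not exceed
$$\|\rho G\|(X+6\sigma Y)\le\frac74\|\rho G\|X.$$
Since $P$ does not increase the weighted norm,
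$$\|\rho G\|\le2\alpha Y+\frac{2\beta}{\sqrt{|t|}}Z+\|\rho F\|\le\frac2{15}X+\frac{2\beta}{\sqrt{|t|}}Z+\|\rho F\|.$$
Young's inequality gives
$$\frac74\|\rho G\|X\le\Big(\frac7{30}+\frac12+\frac1{100}\Big)X^2+\frac{49\beta^2}{8|t|}Z^2+77\|\rho F\|^2.$$
As $\frac{65}{256}+\frac7{30}+\frac12+\frac1{100}<1$, all terms with $X^2$ are absorbed. $\Box$

\section{Proof of Theorem \ref{decay}}

Choose $0<t_1\le1$ so that $F=0$ for $t\le t_1$. Then $v=0$ for $t\le t_1$. By (\ref{threshold}), Lemma \ref{energy} applies in situation (A) with $\sigma=n/8$.

The function $t\mapsto\|\rho F\|$ has compact support and is bounded uniformly in $K$. Gronwall's inequality therefore gives $Z^2(t)\le c\,t^{13\beta^2}$ for $t\ge1$, with $c$ independent of $K$. Letting $K\to\infty$, we find
$$\int(t+|x|^2)^\sigma|v(x,t)|^2dx\le c\,t^{13\beta^2}.$$
Since $\sigma-13\beta^2=2\gamma$, the estimate of the $L_2$-norm follows at once. Since $\sigma>3/2$, we also have
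\begin{equation}\label{weightint}
\int(|t|+|x|^2)^{-\sigma}dx=c(\sigma)|t|^{\frac32-\sigma}.
\end{equation}
The Cauchy-Schwarz inequality now yields $\|v(\cdot,t)\|_1^2\le c\,t^{3/2-2\gamma}$. $\Box$

\section{Liouville type theorems}

\textsc{Proof of Theorem \ref{determine}} Let $v=u-b$. By assumption, $v=Pv$. We subtract the equations for $u$ and $b$, use
$$u\otimes u-b\otimes b=v\otimes u+b\otimes v,$$
and apply $P$. The result is (\ref{stokes}) with $F=0$, so we are in situation (B). Take $\sigma=n/8$. By (\ref{threshold}),
$$\sigma\ge2+13\beta^2.$$
Integration of (\ref{gronwall}) gives
$$Z^2(t)\le\Big(\frac{|s|}{|t|}\Big)^{13\beta^2}Z^2(s),\qquad s<t<0.$$
The field $v$ is bounded for $s\le-1$. Hence $Z^2(s)\le c|s|^{3/2-\sigma}$ by (\ref{weightint}), and
$$Z^2(t)\le c\,|t|^{-13\beta^2}|s|^{-\frac12}.$$
Letting $s\to-\infty$, we get $Z(t)=0$ for every $t<0$. $\Box$

\medskip

\textsc{Proof of Theorem \ref{liouville}} We use the following result \cite[Theorem 5.3]{KNSS}: a bounded axially symmetric weak solution in $Q_-$ with $|u|\le c/r$ is identically zero. It applies to our solutions after a shift in time.

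(i) For every $\theta$, the field $b=T_\theta u$ is a mild ancient solution obeying the same bound as $u$. Its modes are $b_m=e^{im\theta}u_m$. They coincide with those of $u$ for $|m|<N$, because only $m=0$ is present in that range. Theorem \ref{determine} gives $T_\theta u=u$. If $\beta=0$, the quoted result gives $u=0$.

(ii) Let $b=u_0$ and $v=u-b=Pu$. Both fields are divergence free, and $|b|\le M/r$. We have
$$u\otimes u=b\otimes b+v\otimes u+b\otimes v,\qquad P(b\otimes b)=0.$$
So $v$ solves (\ref{stokes}) with $F=0$. We use (\ref{basic}) in situation (B) with $\sigma=2$.

The tensor $\nabla(\rho^2v)$ is fixed by $P$, so $P$ can be dropped from $G$ in the integral in (\ref{basic}). Integrating by parts and using ${\rm div}\,u={\rm div}\,v=0$, we find
$$\int G:\nabla(\rho^2v)\,dx=\int\rho|v|^2u\cdot\nabla\rho\,dx-\int\rho^2v\cdot(v\cdot\nabla b)\,dx\le3MY^2.$$
Also $\|\rho G\|\le2MY$, so the last term in (\ref{basic}) is at most $16MY^2$. Since $n\ge7\sqrt M$,
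$$19MY^2\le\frac{19}{49}X^2,\qquad\frac{65}{256}+\frac{19}{49}<1.$$
Thus $Z$ does not increase. By (\ref{weightint}), $Z(s)\to0$ as $s\to-\infty$, and therefore $v=0$. Hence $u$ is axially symmetric, and the quoted result gives $u=0$. $\Box$

\section{Proof of Theorem \ref{regularity}}

Suppose that the limit in (\ref{lower}) vanishes. We shall show that the origin is regular. There are $R_k\to0$ and rotations $S_k$ such that the solutions
$$w^k(x,t)=R_kS_k^{-1}w(R_kS_kx,R_k^2t),\qquad\pi^k(x,t)=R_k^2\pi(R_kS_kx,R_k^2t)$$
satisfy $L_{e_3}w^k\to0$ in $L_3(Q)$. Conditions (\ref{typeIa}) and (\ref{typeIb}) are invariant under this transformation, and the first implies the second.

In Appendix II, we show that a subsequence of $w^k$ converges in $L_3(Q(a))$, for each $a>0$, to a field $u$ with the following properties.

\medskip
(a) $u$ is a mild ancient solution, obeys the same pointwise bound as $w$, and is a suitable weak solution in $Q$.

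(b) If $u$ is bounded near the origin, then so is $w$.
\medskip

By construction, $L_{e_3}u=0$ in $Q$. A bounded mild solution is real analytic in $x$, see \cite{Gub}, and in $t$, see \cite{DZ}. The corresponding derivative bounds are uniform in $x$, so they pass to the modes of $u$. Analyticity in $x$ gives $L_{e_3}u=0$ in $\mathbb R^3\times]-1,0[$, and analyticity in $t$ extends this to $Q_-$.

We apply Theorem \ref{liouville}(i). Under (\ref{typeIa}), we take $\alpha=c_d$ and $\beta=0$, and find $u=0$.

Under (\ref{typeIb}), we take $\alpha=0$ and $\beta=c_d$, and find that $u$ is axially symmetric. Its pressure may be replaced by the axially symmetric part. By the theorem of Seregin and \v Sver\'ak \cite{SerSve}, see also \cite[Theorem 2.1]{Ser2020}, an axially symmetric suitable weak solution in $Q$ with $|u|\le c/\sqrt{-t}$ is bounded near the origin.

In both cases, (b) shows that the origin is a regular point of $w$. $\Box$

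\section{Appendix I}

\textsc{Proof of Proposition \ref{solv}} Since $u$ and $b$ are bounded, the map $v\mapsto P\,{\rm div}\,(v\otimes u+b\otimes v)$ is bounded from $L_2$ to $W^{-1}_2$, uniformly in $t$. Galerkin's method and the estimate
$$\frac d{dt}\|v\|^2+\|\nabla v\|^2\le c\,(\|u\|_\infty+\|b\|_\infty)^2\|v\|^2+c\|F\|^2$$
give existence and uniqueness. The pressure is $q[G]$, with $G$ as in (\ref{stokes}), and it belongs to $L_2$ together with $G$. Then $\partial_tv\in L_2(0,T;W^{-1}_2)$, which gives continuity in time. Finally, $v-Pv$ solves the homogeneous Stokes system with zero initial data, and so it vanishes. $\Box$

\section{Appendix II}

Here we justify the passage to the limit in Section 5. Let
$$A(R)=\mathop{\rm ess\,sup}_{-R^2<t<0}\frac1R\int\limits_{B(R)}|w|^2dx,\qquad E(R)=\frac1R\int\limits_{Q(R)}|\nabla w|^2dxdt,$$
$$C(R)=\frac1{R^2}\int\limits_{Q(R)}|w|^3dxdt,\qquad D(R)=\frac1{R^2}\int\limits_{Q(R)}|\pi|^\frac32dxdt.$$
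We use three standard facts about suitable weak solutions, see \cite{Lin,SerBook}. The first two are
\begin{equation}\label{lei}
A(R/2)+E(R/2)\le c\,(1+C(R)+D(R))
\end{equation}
and
\begin{equation}\label{pdecay}
D(\vartheta R)\le c\,(\vartheta D(R)+\vartheta^{-2}C(R)),\qquad0<\vartheta\le1.
\end{equation}
The third is that there is $\varepsilon_0>0$ such that the origin is regular whenever $C(R)+D(R)<\varepsilon_0$ for some $R$.

By (\ref{typeIb}) and H\"older's inequality,
$$C(R)\le\frac{c_d^{3/2}}{R^2}\int\limits_{-R^2}^0(-t)^{-\frac34}\int\limits_{B(R)}|w|^\frac32dxdt\le c\,c_d^\frac32A(R)^\frac34.$$
Put $\Phi=A+E+D$. For $\vartheta\le1/2$, inequalities (\ref{lei}) and (\ref{pdecay}) give
$$\Phi(\vartheta R)\le c\,\big(1+\vartheta\Phi(R)+\vartheta^{-2}c_d^\frac32\Phi(R)^\frac34\big).$$
We fix a small $\vartheta$ and apply Young's inequality to obtain $\Phi(\vartheta R)\le\frac12\Phi(R)+c(c_d)$. Iteration shows that
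\begin{equation}\label{scaled}
\sup_{0<R\le1}\big(A(R)+E(R)+C(R)+D(R)\big)=K<\infty.
\end{equation}

The same bound holds for $w^k,\pi^k$ at all radii up to $1/R_k$. By the compactness theorem for suitable weak solutions \cite{Lin,SerBook}, a subsequence satisfies
$$w^k\to u\ \mbox{ in }L_3(Q(a)),\qquad\pi^k\rightharpoonup p\ \mbox{ in }L_\frac32(Q(a))$$
for every $a>0$. The limit is a suitable weak solution in each $Q(a)$. It inherits the pointwise bound on $w$, and
$$\int\limits_{Q(a)}|p|^\frac32dxdt\le Ka^2.$$

To finish the proof of (a), we identify the pressure. Let $\tilde p=\mathcal R_i\mathcal R_j(u_iu_j)$, and fix a compact interval $I\subset]-\infty,0[$. For $t\in I$, the norms $\|\tilde p(\cdot,t)\|_{BMO}$ are uniformly bounded, and $p-\tilde p$ is harmonic in $x$ for almost every $t$. Let $[\tilde p]_a$ be the mean of $\tilde p$ over $B(a)$. For large $a$, the interior estimate for harmonic functions gives
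$$\int\limits_I\sup_{B(a/2)}|\nabla(p-\tilde p)|\,dt\le\frac c{a^4}\int\limits_I\int\limits_{B(a)}\big(|p|+|\tilde p-[\tilde p]_a|\big)dxdt\le\frac{c\,(a^{7/3}+a^3)}{a^4}.$$
Letting $a\to\infty$, we find $\nabla p=\nabla\tilde p$. So $u$ is a mild ancient solution.

To prove (b), suppose that $|u|\le U$ in $Q(a_0)$ for some $U>0$, and fix $0<a\le a_0$. By the strong convergence, $C(aR_k)\le c\,U^3a^3$ for all large $k$. Then (\ref{pdecay}) and (\ref{scaled}) imply
$$C(\vartheta aR_k)+D(\vartheta aR_k)\le c\,(\vartheta K+\vartheta^{-2}U^3a^3).$$
Choosing first $\vartheta$ and then $a$, we make the right hand side smaller than $\varepsilon_0$. Hence the origin is a regular point of $w$. $\Box$

\end{document}
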